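\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\hD}{\widehat{\mathbf{D}}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\infl}{infl}

\begin{document}

\title[Tensor ideals for finite monoids]
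{Tensor ideals for finite monoids, finite categories\\ and cocommutative bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Balmer spectrum of the bounded derived category of
representations of an arbitrary finite monoid or finite category.
We do the same for an arbitrary finite dimensional cocommutative bialgebra
over an algebraically closed field. In all cases the spectrum is the union of
the cohomological spectra of the maximal subgroups, with a topology
determined by centralizers of idempotents. We classify the radical thick and
the radical localizing tensor ideals. We also show that a monoid with four
elements can have infinitely many thick tensor ideals which are not radical.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Modular representations of a finite group can rarely be classified up to
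isomorphism. They can, however, be classified up to extensions, shifts,
direct summands and tensor products. By the theorem of Benson, Carlson and
Rickard \cite{BCR}, thick tensor ideals correspond to specialization closed
subsets of the spectrum of the cohomology ring. In the language of \cite{Ba},
this computes the Balmer spectrum. Localizing tensor ideals were classified in
\cite{BIK}. Both results extend to finite group schemes, that is, to finite
dimensional cocommutative Hopf algebras, see \cite{FP,BIKP,BBIKP}.

The definition of the tensor product of representations does not use inverses.
Hence the same classification problem arises for finite monoids, for finite
categories and for bialgebras. Here modules need not have duals, so the methods
used for groups do not apply directly.

The problem has been solved for several classes of finite categories.
Acyclic quivers are treated in \cite{LS,Sa} and finite posets in \cite{Ao}.
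F.~Xu \cite{FXu} computed the spectrum for finite EI categories, that is,
for those in which all endomorphisms are invertible, see also \cite{Wa}.
In all these cases the spectrum is a topological disjoint union of pieces
indexed by the isomorphism classes of objects. For monoids, the closest result
known to us is due to P.~Xu \cite{PXu}. It concerns left regular bands, all
of whose subgroups are trivial. None of these results covers, for example,
the monoid of all transformations of a finite set or the monoid of all square
matrices over a finite field.

In this article we compute the spectrum for all finite categories.
For a finite monoid $M$, the answer is as follows, see Theorem~\ref{main}.
Given an idempotent $e$, let $G_e$ be the corresponding maximal subgroup and
$\V(G_e)$ the homogeneous spectrum of $H^*(G_e,\Bbbk)$. Then, as a set,
\begin{displaymath}
\Spc \mathrm{D}^b(\Bbbk M\text{-}\mathrm{mod})=\coprod_e \V(G_e),
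\end{displaymath}
with one idempotent $e$ taken from each regular $\mathcal{J}$-class.
For an idempotent $f\in eMe$, the centralizer $H$ of $f$ in $G_e$ maps to
$G_f$ by $g\mapsto gf$. This gives a correspondence
\begin{displaymath}
\V(G_f)\overset{\beta}{\longleftarrow}\V(H)
\overset{\alpha}{\longrightarrow}\V(G_e).
\end{displaymath}
Call a subset $Z=\coprod Z_e$ \emph{saturated} if
$\alpha(\beta^{-1}(Z_f))\subset Z_e$ for all such $e$ and $f$.
The closed subsets of the spectrum are exactly the saturated subsets for
which all $Z_e$ are closed. Arbitrary saturated subsets classify the radical
localizing tensor ideals. The coefficient ring $\Bbbk$ may be any field or,
more generally, any regular noetherian ring of finite Krull dimension. The
results on quivers, posets and bands in \cite{Sa,Ao,PXu} also allow singular
coefficient rings, which we do not consider.

To find the points of the spectrum, we pass to full subcategories by Verdier
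quotients, as is done for EI categories in \cite{Wa}. To determine the topology,
one has to construct modules with the smallest possible support. We obtain them
in Subsection~\ref{s3.3} by splitting the tensor product of a cell module and a
dual cell module according to the relative position of two basis vectors.
For pairs of cell modules over some inverse semigroups, sorting basis tensors
by relative position is the technique of \cite{MS}. The action which appears in
our case, forwards on one coordinate and backwards on the other, is familiar in
automata theory from Sch\"utzenberger's bimachines \cite{Sc}.

In Section~\ref{s4} we prove the same theorem for finite dimensional
pointed cocommutative bialgebras, see Theorem~\ref{bialg}. Over an algebraically
closed field, this extends the classifications of \cite{FP,BIKP} to
cocommutative bialgebras without an antipode.

Finally, in Section~\ref{s5} we ask whether all thick tensor ideals are
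radical, as is the case for groups. This is true if the characteristic does not
divide the order of any maximal subgroup, see Proposition~\ref{nonmod}.
It fails for a commutative monoid with four elements in characteristic two,
see Proposition~\ref{nonrad}.

\section{Preliminaries}\label{s2}

Throughout, $\Bbbk$ is a non-zero commutative regular noetherian ring of finite
Krull dimension. Whenever we consider group schemes or bialgebras, $\Bbbk$ is
a field.

\subsection{Tensor ideals}\label{s2.1}

Let $\mathcal{T}$ be a tensor triangulated category. A \emph{thick ideal}
is a triangulated subcategory closed under direct summands and under tensoring
with arbitrary objects. If $\mathcal{T}$ has coproducts, a \emph{localizing ideal}
is a thick ideal closed under coproducts. We write $\langle\cY\rangle$ and
$\langle\cY\rangle_{\mathrm{loc}}$ for the thick and the localizing ideal
generated by $\cY$. An ideal $\cI$ is \emph{radical} if $X^{\otimes n}\in\cI$,
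for some $n\geq1$, implies $X\in\cI$.

Assume that $\mathcal{T}$ is essentially small. A \emph{support datum} on
$\mathcal{T}$ assigns to each object $X$ a closed subset $\sigma(X)$ of a space $V$.
One requires that $\sigma(0)=\varnothing$, that $\sigma(\mathbf{1})=V$, that
$\sigma$ is invariant under the shift, that it sends $\oplus$ to $\cup$ and
$\otimes$ to $\cap$, and that the support of each vertex of an exact triangle
is contained in the union of the supports of the other two.

We use the following criterion, see \cite[Theorem~5.2]{Ba}. Suppose that $V$ is
noetherian and that each irreducible closed subset of $V$ has a unique generic
point. Suppose that
\begin{displaymath}
Z\mapsto\{X:\sigma(X)\subset Z\}\qquad\text{and}\qquad
\cI\mapsto\bigcup_{X\in\cI}\sigma(X)
\end{displaymath}
are mutually inverse bijections between unions of closed subsets and radical
thick ideals. Then $v\mapsto\{X:v\notin\sigma(X)\}$ is a homeomorphism from
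$V$ to the Balmer spectrum $\Spc\mathcal{T}$.

\subsection{Derived categories}\label{s2.2}

Let $\cC$ be a category with finitely many morphisms. A \emph{$\cC$-module} is a
functor from $\cC$ to finitely generated $\Bbbk$-modules. Denote by $\D(\cC)$ the
bounded derived category of $\cC$-modules. Since $\Bbbk$ is regular, this is also
the bounded derived category of \emph{lattices}, that is, of modules whose values
are projective over $\Bbbk$. The pointwise tensor product of lattices makes
$\D(\cC)$ a tensor triangulated category.

Denote by $\hD(\cC)$ the ind-completion of $\D(\cC)$, formed using the natural
enhancement of $\D(\cC)$ to a stable $\infty$-category. It is a compactly generated
tensor triangulated category with compact objects $\D(\cC)$. If $\Bbbk$ is a field,
it is the homotopy category of complexes of arbitrary injective modules, see
\cite[Proposition~2.3]{Kr}. An exact functor between categories of lattices
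extends to $\D$, and then to a coproduct preserving functor on $\hD$. Natural
transformations extend as well, and short exact sequences of such functors
give exact triangles. We use the same notation for group schemes and
for the linear categories in Section~\ref{s4}.

\begin{lemma}\label{quot}
Let $\cC'$ be a full subcategory of $\cC$, and let $\cK$ be the kernel of the
restriction functor $\D(\cC)\to\D(\cC')$. If $X,Y\in\D(\cC)$ and
$X|_{\cC'}\in\langle Y|_{\cC'}\rangle$, then $X\in\langle Y,\cK\rangle$.
The same holds for localizing ideals in $\hD(\cC)$, with $Y$ replaced by any set
of objects.
\end{lemma}

\begin{proof}
Restriction is multiplication by an idempotent of the category algebra, so it is
a Serre quotient functor. By \cite[Theorem~3.2]{Mi}, it induces an equivalence
$\D(\cC)/\cK\simeq\D(\cC')$. By \cite[Theorem~2.1]{Ne}, it follows that $\hD(\cC')$ is
the Verdier quotient of $\hD(\cC)$ by the localizing subcategory generated by $\cK$.
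Both quotient functors are monoidal. Hence, in both cases, the image of an ideal
$\cI\supset\cK$ is an ideal whose preimage is $\cI$. The claim follows.
\end{proof}

\subsection{Supports for groups}\label{s2.3}

Let $G$ be a finite group or a finite group scheme. Let $\V(G)$ be the space of all
homogeneous prime ideals of the noetherian ring $H^*(G,\Bbbk)$. By
\cite[Theorem~1]{BBIKP}, which extends \cite{BCR,FP,BIK,BIKP}, the category
$\hD(G)$ is stratified by this ring and $\Spc\D(G)=\V(G)$. Explicitly, there are objects
$\gamma_\fp\in\hD(G)$, for $\fp\in\V(G)$, such that the sets
$\supp X:=\{\fp:\gamma_\fp\otimes X\neq0\}$ have the following properties.
\begin{enumerate}[(G1)]
\item We have $\supp\gamma_\fp=\{\fp\}$ and $\supp(X\otimes Y)=\supp X\cap\supp Y$.
\item We have $X\in\langle\cY\rangle_{\mathrm{loc}}$ if and only if
$\supp X\subset\bigcup_{Y\in\cY}\supp Y$. In particular, only zero has empty support.
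\item On $\D(G)$, this is the Balmer support. Every closed subset is the support of an
object of $\D(G)$. For $X,Y\in\D(G)$, we have $X\in\langle Y\rangle$ if and only if
$\supp X\subset\supp Y$.
\end{enumerate}

A homomorphism $\varphi:H\to G$ gives a restriction functor $\varphi^*$ and a continuous
map $\varphi_*:\V(H)\to\V(G)$. If $\varphi$ is the inclusion of a subgroup, then
$\varphi^*$ has an exact right adjoint $\ind_H^G$, and
$X\otimes\ind_H^GW\cong\ind_H^G(\varphi^*X\otimes W)$, see \cite[I.3.6 and I.5.13]{Ja}.
For finite groups, this is the usual induction. The next lemma is a standard
consequence of stratification.

\begin{lemma}\label{resind}
Let $X\in\hD(G)$ and $W\in\hD(H)$.
\begin{enumerate}[$($a$)$]
\item For any $\varphi:H\to G$, we have $\supp\varphi^*X=\varphi_*^{-1}(\supp X)$.
\item If $\varphi$ is an inclusion, then $\supp\ind_H^GW\subset\varphi_*(\supp W)$.
\end{enumerate}
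\end{lemma}

\begin{proof}
The object $\gamma_\fp$ is the tensor product of the left idempotent of $Z$ and the right
idempotent of $Z'$, where $Z$ and $Z'$ are specialization closed and
$Z\setminus Z'=\{\fp\}$. By \cite[Theorem~6.3]{BF}, the functor $\varphi^*$ sends
them to the corresponding idempotents of the preimages of $Z$ and $Z'$. Therefore
$\supp\varphi^*\gamma_\fp=\varphi_*^{-1}(\fp)$. By (G2), the object $X$ generates the
same localizing ideal as the $\gamma_\fp$ with $\fp\in\supp X$. Applying $\varphi^*$, we get (a).

If $\fp\notin\varphi_*(\supp W)$, then $\varphi^*\gamma_\fp\otimes W=0$ by (G1) and (G2).
Hence $\gamma_\fp\otimes\ind_H^GW=0$, which proves (b).
\end{proof}

\section{Finite monoids and finite categories}\label{s3}

\subsection{Retractions}\label{s3.1}

Let $\cC$ be a non-empty finite category. Replacing $\cC$ by a skeleton of its idempotent
completion changes neither the category of modules nor the tensor product.
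We therefore assume that all idempotents in $\cC$ split and that different objects
are not isomorphic. Denote by $N$ the number of objects and by $G_x$ the automorphism
group of an object $x$.

If we start with a monoid $M$, then the objects are idempotents, one from each regular
$\mathcal{J}$-class. The set of morphisms from $e$ to $f$ is $fMe$, and $G_e$ is the
maximal subgroup at $e$. An $M$-module $X$ corresponds to the functor $e\mapsto eX$.
We refer to \cite{St} for this background.

A \emph{retraction} of $x$ onto $y$ is a pair $\rho=(i,r)$ of morphisms $i:y\to x$ and
$r:x\to y$ such that $ri=1_y$. Let $R(y,x)$ be the set of such pairs, and write $y\leq x$
if it is not empty. In a finite monoid, an element with a one-sided inverse is a unit.
It follows that $\leq$ is a partial order, and that the non-units of $\cC(y,y)$
form a (possibly empty) ideal.

For $\rho=(i,r)\in R(y,x)$, let $H_\rho$ be the centralizer in $G_x$ of the idempotent
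$ir$. Then $\pi_\rho(g):=rgi$ defines a homomorphism $\pi_\rho:H_\rho\to G_y$, and
\begin{equation}\label{equiv}
gi=i\,\pi_\rho(g),\qquad rg=\pi_\rho(g)\,r\qquad\text{for all }g\in H_\rho.
\end{equation}
Let $\alpha_\rho:\V(H_\rho)\to\V(G_x)$ and $\beta_\rho:\V(H_\rho)\to\V(G_y)$ be the maps
induced by the inclusion and by $\pi_\rho$, respectively.

\subsection{The spectrum}\label{s3.2}

Consider the set $\V(\cC):=\coprod_x\V(G_x)$. For $Z\subset\V(\cC)$, put
$Z_x:=Z\cap\V(G_x)$ and
\begin{displaymath}
Z^{\uparrow}:=\bigcup_{y\leq x}\ \bigcup_{\rho\in R(y,x)}
\alpha_\rho\big(\beta_\rho^{-1}(Z_y)\big).
\end{displaymath}
Clearly, $Z\subset Z^\uparrow$. We call $Z$ \emph{saturated} if $Z^\uparrow=Z$.
Unions and intersections of saturated sets are saturated. We give $\V(\cC)$ the
topology whose closed sets are those saturated $Z$ for which each $Z_x$ is closed
in $\V(G_x)$.

Evaluation at $x$ is a tensor functor $X\mapsto X(x)$ from $\hD(\cC)$ to $\hD(G_x)$.
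We define
\begin{displaymath}
\Supp X:=\coprod_x\supp X(x)\subset\V(\cC).
\end{displaymath}

\begin{theorem}\label{main}
Let $\cC$ be a finite category as above.
\begin{enumerate}[$($a$)$]
\item The map $\fp\mapsto\{X:\fp\notin\Supp X\}$ is a homeomorphism from $\V(\cC)$ to
$\Spc\D(\cC)$. The closure of a point $\fq\in\V(G_y)$ is $\overline{\fq}^{\,\uparrow}$, where
$\overline{\fq}$ denotes the closure of $\fq$ in $\V(G_y)$.
\item The map $Z\mapsto\{X\in\D(\cC):\Supp X\subset Z\}$ is a bijection from the saturated
sets $Z$ with all $Z_x$ specialization closed to the radical thick ideals of $\D(\cC)$.
\item The map $Z\mapsto\{X\in\hD(\cC):\Supp X\subset Z\}$ is a bijection from all saturated
sets to the radical localizing ideals of $\hD(\cC)$.
\item If $X,Y\in\D(\cC)$ and $\Supp X\subset\Supp Y$, then $X^{\otimes N}\in\langle Y\rangle$.
\end{enumerate}
\end{theorem}

The proof has three ingredients. The first one explains why saturation is necessary.

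\begin{lemma}\label{sat}
For every $X\in\hD(\cC)$, the set $\Supp X$ is saturated.
\end{lemma}

\begin{proof}
Let $\rho=(i,r)\in R(y,x)$. By \eqref{equiv}, the maps $X(i)$ and $X(r)$ are morphisms
between $\pi_\rho^*X(y)$ and the restriction of $X(x)$ to $H_\rho$. They are natural in $X$,
and $X(r)X(i)$ is the identity. Thus $\pi_\rho^*X(y)$ is a direct summand of this
restriction. By Lemma~\ref{resind}(a), we get
$\beta_\rho^{-1}(\supp X(y))\subset\alpha_\rho^{-1}(\supp X(x))$.
\end{proof}

\subsection{Modules with prescribed support}\label{s3.3}

Fix an object $y$. Let $\Bbbk R(y,x)$ be the free $\Bbbk$-module with basis $R(y,x)$.
For $f:x\to x'$ and $(i,r)\in R(y,x)$, set
\begin{equation}\label{action}
f\cdot(i,r):=\sum_{r':x'\to y,\ r'f=r}(fi,r').
\end{equation}
Each summand is a retraction, since $r'fi=ri=1_y$. Identity morphisms act as identities.
For $f':x'\to x''$, we have
\begin{displaymath}
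f'\cdot\big(f\cdot(i,r)\big)=\sum_{r'f=r}\ \sum_{r''f'=r'}(f'fi,r'')
=\sum_{r''f'f=r}(f'fi,r'')=(f'f)\cdot(i,r).
\end{displaymath}
Hence $\Bbbk R(y,-)$ is a $\cC$-module. The group $G_y$ acts on $R(y,x)$ on the right by
$(i,r)a:=(ia,a^{-1}r)$. This action commutes with \eqref{action}. It is free, because $i$ is a
monomorphism. Therefore
\begin{displaymath}
\Theta_y(W):=\Bbbk R(y,-)\otimes_{\Bbbk G_y}W
\end{displaymath}
defines an exact functor from $G_y$-modules to $\cC$-modules which preserves lattices.

\begin{proposition}\label{theta}
For $W\in\hD(G_y)$, we have $\Theta_y(W)(y)\cong W$ and
$\Supp\Theta_y(W)=(\supp W)^\uparrow$.
\end{proposition}

\begin{proof}
An element $g\in G_x$ acts by $g\cdot(i,r)=(gi,rg^{-1})$. Let $\rho=(i,r)$.
If $g\cdot\rho=\rho a$ for some $a\in G_y$, then $girg^{-1}=ir$, so $g\in H_\rho$.
Conversely, for $g\in H_\rho$, we have $g\cdot\rho=\rho\,\pi_\rho(g)$ by \eqref{equiv}.
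Decomposing $R(y,x)$ into orbits, we obtain an isomorphism
\begin{equation}\label{value}
\Theta_y(W)(x)\cong\bigoplus_{\rho\in G_x\backslash R(y,x)/G_y}
\ind_{H_\rho}^{G_x}\pi_\rho^*W.
\end{equation}
It is natural in $W$, so it holds for all $W\in\hD(G_y)$. For $x=y$, the only orbit
is that of $(1_y,1_y)$, which gives the first claim. By \eqref{value} and Lemma~\ref{resind},
we have $\Supp\Theta_y(W)\subset(\supp W)^\uparrow$. The opposite inclusion follows from
the first claim and Lemma~\ref{sat}.
\end{proof}

\subsection{Supports and generation}\label{s3.4}

Enumerate the objects as $x_1,\dots,x_N$ in such a way that $x_a\leq x_b$ implies $a\leq b$.
Let $\cC_j$ be the full subcategory on $x_1,\dots,x_j$, and let $\cK_j$ be the kernel of
restriction from $\D(\cC)$ to $\D(\cC_j)$. Thus $\cK_0=\D(\cC)$ and $\cK_N=0$.

Let $y=x_j$. For a $G_y$-module $T$, let $\infl_jT$ be the $\cC_j$-module which has value
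$T$ at $y$, has value $0$ at all other objects, and on which the non-units of $\cC(y,y)$
act as zero. This is well defined, since the non-units form an ideal and no
automorphism of $y$ factors through $x_a$ with $a<j$. The functor $\infl_j$ is exact, and
there is a natural isomorphism
\begin{equation}\label{proj}
X|_{\cC_j}\otimes\infl_jT\cong\infl_j\big(X(y)\otimes T\big).
\end{equation}
For $m\geq1$, consider the following condition. The case $m>1$ will be needed in
Section~\ref{s4}.
\begin{itemize}
\item[$(\mathrm{F}_m)$] For all $j\geq 1$ and all $K_1,\dots,K_m\in\cK_{j-1}$, the restriction of
$K_1\otimes\dots\otimes K_m$ to $\cC_j$ lies in the thick subcategory generated by the
modules $\infl_jT$.
\end{itemize}

\begin{lemma}\label{filt}
Let $y=x_j$ and $\ell\geq|\cC(y,y)|$. Every product of $\ell$ non-units of $\cC(y,y)$
factors through some $x_a$ with $a<j$. Consequently, $(\mathrm{F}_1)$ holds.
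\end{lemma}

\begin{proof}
This is the usual pumping argument. Let $f_1,\dots,f_\ell$ be non-units. The $\ell$ products
$p_s=f_1\cdots f_s$ are non-units, so $p_s=p_t$ for some $s<t$. Then $p_s=p_su$, where
$u=f_{s+1}\cdots f_t$ is a non-unit. Hence $p_s=p_se$ for the idempotent power $e$ of $u$.
Since $e\neq1_y$, it splits through an object which is strictly smaller than $y$.
This proves the first claim.

Let $K\in\cK_{j-1}$, and let $U$ be a cohomology module of $K|_{\cC_j}$. Then $U$ vanishes
at all objects except $y$. Let $\fn$ be the linear span of the non-units of $\cC(y,y)$.
By the first claim, $\fn^\ell U(y)=0$. The submodules $\fn^sU(y)$ thus give a finite
filtration of $U$ with subquotients of the form $\infl_jT$. It remains to note that a bounded
complex lies in the thick subcategory generated by its cohomology modules.
\end{proof}

\begin{proposition}\label{gen}
Assume $(\mathrm{F}_m)$, and set $n:=1+m+\dots+m^{N-1}$.
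\begin{enumerate}[$($a$)$]
\item If $X,Y\in\D(\cC)$ and $\Supp X\subset\Supp Y$, then $X^{\otimes n}\in\langle Y\rangle$.
\item If $X\in\hD(\cC)$, if $\cY$ is a set of objects of $\hD(\cC)$ and if
$\Supp X\subset\bigcup_{Y\in\cY}\Supp Y$, then
$X^{\otimes n}\in\langle\cY\rangle_{\mathrm{loc}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with (a). Set $\cI_j:=\langle Y,\cK_j\rangle$. Fix $j\geq1$, put $y=x_j$, and write
$X'$ and $Y'$ for the restrictions of $X$ and $Y$ to $\cC_j$.

Consider all $W\in\D(G_y)$ such that $\infl_j(W\otimes T)\in\langle Y'\rangle$ for
every $T\in\D(G_y)$. They form a thick ideal, which contains $Y(y)$ by \eqref{proj}.
By (G3), it contains $X(y)$. Using \eqref{proj} again, we get
$X'\otimes\infl_jT\in\langle Y'\rangle$ for all $T$. Now $(\mathrm{F}_m)$ and
Lemma~\ref{quot} imply that
\begin{equation}\label{step}
X\otimes K_1\otimes\dots\otimes K_m\in\cI_j
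\end{equation}
for all $K_1,\dots,K_m\in\cK_{j-1}$.

Formula~\eqref{step} also holds whenever one of the $K_a$ equals $Y$. If all $K_a$ but one
are fixed, then the values of the remaining one for which \eqref{step} holds form a thick
ideal. Treating the variables one at a time, we see that \eqref{step} holds for all
$K_1,\dots,K_m\in\cI_{j-1}$.

Define $n_0:=0$ and $n_j:=1+mn_{j-1}$. We have $X^{\otimes n_0}=\mathbf{1}\in\cI_0$.
By \eqref{step} and induction, $X^{\otimes n_j}\in\cI_j$ for all $j$. As $n_N=n$ and
$\cI_N=\langle Y\rangle$, this proves (a).

For (b), set $\cI_j:=\langle\cY,\cK_j\rangle_{\mathrm{loc}}$. All functors used above preserve
coproducts. Hence the same argument applies with $\hD$ in place of $\D$, with localizing ideals
in place of thick ideals, and with (G2) in place of (G3).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s3.5}

Claim~(d) is Proposition~\ref{gen}(a) for $m=1$, which applies by Lemma~\ref{filt}.

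By (G3) and Lemma~\ref{sat}, the assignment $\Supp$ is a support datum on $\D(\cC)$
with values in $\V(\cC)$. Let $\fq\in\V(G_y)$, and choose $W\in\D(G_y)$ with
$\supp W=\overline{\fq}$. By Proposition~\ref{theta}, the set $\overline{\fq}^{\,\uparrow}$ is the
support of $\Theta_y(W)\in\D(\cC)$, so it is closed. It is contained in every closed set which
contains $\fq$. Hence it is the closure of $\fq$. This closure meets $\V(G_y)$ exactly in
$\overline{\fq}$, and it meets $\V(G_x)$ only if $y\leq x$. Therefore different points have
different closures.

The space $\V(\cC)$ is noetherian, since all $\V(G_x)$ are. A closed set $Z$ is the union of
the closures of finitely many points, namely, of the generic points of the irreducible
components of the sets $Z_x$. Thus each irreducible closed set has a unique generic point.
The description of closures also shows that the unions of closed sets are exactly the sets
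appearing in (b).

Let $Z$ be such a union, and let $\cI(Z):=\{X\in\D(\cC):\Supp X\subset Z\}$. This is a
radical thick ideal. The union of the supports of its objects is $Z$, since the closure of
every point is a support. Conversely, let $\cI$ be a radical thick ideal and $Z$ the union of
the supports of its objects. Take $X\in\cI(Z)$. As $\Supp X$ is the closure of a finite set,
it is contained in $\Supp Y$ for a finite direct sum $Y$ of objects of $\cI$.
By Proposition~\ref{gen}(a), a tensor power of $X$ lies in $\cI$, and so $X\in\cI$.
Hence $\cI=\cI(Z)$. This proves (b). Claim~(a) now follows from the criterion in
Subsection~\ref{s2.1}.

Finally, let $Z$ be any saturated set. By (G1), the objects of $\hD(\cC)$ supported in $Z$
form a radical localizing ideal. For $\fq\in Z_y$, this ideal contains
$\Theta_y(\gamma_\fq)$, whose support is $\{\fq\}^\uparrow$. Therefore the union of the supports
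of its objects is $Z$. Conversely, let $\cI$ be a radical localizing ideal and $Z$ the union
of the supports of its objects. Then $Z$ is saturated by Lemma~\ref{sat}, and $\cI$ contains
every object supported in $Z$ by Proposition~\ref{gen}(b). This proves (c). \qed

\subsection{Examples}\label{s3.6}

\begin{example}
In an EI category, all retractions consist of isomorphisms. Inner automorphisms act trivially
on $\V(G_x)$, so every subset is saturated. We recover the disjoint union of \cite{FXu}.
At the other extreme, suppose that all $G_x$ are trivial. Then $\V(\cC)$ is the product of
$\Spec\Bbbk$ and the poset of objects, where the closed subsets of the poset are its upper sets.
For left regular bands, compare \cite[Theorem~3.7]{PXu}.
\end{example}

\begin{example}
Let $\Bbbk$ be a field of characteristic $p>0$. By Quillen's theorem \cite{Qu}, for a finite
group $H$, the space $\V(H)$ is covered by the images of the spaces $\V(E)$, where $E$ runs
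through the elementary abelian $p$-subgroups of $H$. Hence saturation can be tested on such
subgroups.

For the full transformation monoid $T_n$, we have $\V(T_n)=\coprod_{s=1}^n\V(S_s)$.
A non-empty $E$-set $\Omega$ with $|\Omega|\leq n$ and a point $\fp\in\V(E)$ determine a point
$[\Omega,\fp]$ of $\V(T_n)$, and all points arise in this way. A set $Z$ is saturated if and
only if $[\Omega',\fp]\in Z$ implies $[\Omega,\fp]\in Z$ whenever the $E$-set $\Omega'$ is a
retract of $\Omega$.

For the monoid of all $n\times n$ matrices over $\mathbb{F}_q$, the spectrum is
$\coprod_{s=0}^n\V(\mathrm{GL}_s(\mathbb{F}_q))$. Saturation is described in the same way, with
$\mathbb{F}_qE$-modules of dimension at most $n$ in place of $E$-sets and direct summands in
place of retracts. The prime $p$ may divide $q$.
\end{example}

\begin{example}
Consider $T_3$ over a field of characteristic $2$. The spectrum has five points: the closed
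points $\fm_s$ of $\V(S_s)$, for $s=1,2,3$, and the generic points $\eta_2$ of $\V(S_2)$ and
$\eta_3$ of $\V(S_3)$. A constant map on three points is centralized by a transposition.
All other non-identity idempotents of $T_2$ and $T_3$ have trivial centralizers in the
respective symmetric groups. Thus there are two irreducible components,
\begin{displaymath}
\overline{\{\fm_1\}}=\{\fm_1,\fm_2,\fm_3,\eta_3\}\qquad\text{and}\qquad
\overline{\{\eta_2\}}=\{\eta_2,\fm_2,\fm_3\}.
\end{displaymath}
\end{example}

\section{Cocommutative bialgebras}\label{s4}

\subsection{Setup}\label{s4.1}

Let $\Bbbk$ be a field and $B$ a finite dimensional cocommutative bialgebra. Then
$M:=\Spec B^*$ is a finite monoid scheme. We assume that $B$ is \emph{pointed}, that is,
that all points of $M$ are $\Bbbk$-rational. This is automatic if $\Bbbk$ is algebraically
closed. For a finite scheme $P$, we write $\cO(P)$ for its algebra of functions and $\Bbbk P$ for
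the dual coalgebra. The latter is the direct sum of the coalgebras of the connected
components of $P$.

Let $\cC^\circ$ be the category associated in Subsection~\ref{s3.1} with the finite monoid
$M(\Bbbk)$ of group-like elements of $B$. For two of its objects $e$ and $f$, let $\cC(e,f)$ be
the closed subscheme $fMe$ of $M$. Then $\Bbbk\cC(e,f)=fBe$. The connected components of
$\cC(e,f)$ are indexed by $\cC^\circ(e,f)$, and this indexing is compatible with composition.

By a $\cC$-module we now mean a finite dimensional module over the linear category with
morphism spaces $\Bbbk\cC(x,y)$. Since $1$ is one of the objects, sending a $B$-module $X$ to
$e\mapsto eX$ is an equivalence between $B$-modules and $\cC$-modules. It is monoidal, as
all $e$ are group-like. Thus $\D(\cC)=\mathrm{D}^b(B\text{-}\mathrm{mod})$.

Let $G_x$ be the union of those components of $\cC(x,x)$ which are indexed by units.
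The bialgebra $\Bbbk G_x$ is pointed and its group-like elements are invertible, so it has an
antipode, see \cite[Lemma~5.2.10]{Mo}. Hence $G_x$ is a finite group scheme, namely, the group
scheme of units of $\cC(x,x)$.

Retractions and the order $\leq$ are those of $\cC^\circ$. For $\rho=(i,r)\in R(y,x)$, let
$H_\rho$ be the \emph{scheme-theoretic} centralizer of $ir$ in $G_x$. The formula
$\pi_\rho(g)=rgi$ defines a homomorphism of group schemes, and \eqref{equiv} holds for points with
values in any commutative $\Bbbk$-algebra. We define $\V(\cC)$, saturated sets, the topology
and $\Supp$ as in Subsection~\ref{s3.2}.

\begin{theorem}\label{bialg}
Claims (a), (b) and (c) of Theorem~\ref{main} hold for every finite dimensional pointed
cocommutative bialgebra $B$. Claim (d) holds with $N$ replaced by a positive integer which
depends only on $B$.
\end{theorem}

Two steps of Section~\ref{s3} need new arguments: the construction of $\Theta_y$ and the
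verification of $(\mathrm{F}_m)$.

\subsection{Modules with prescribed support}\label{s4.2}

Fix $y$ and put $G:=G_y$. Let $I(x)\subset\cC(y,x)$ be the union of the components indexed by
split monomorphisms. Let $Q(x)\subset\cC(x,y)$ be the union of the components indexed by split
epimorphisms. The group scheme $G$ acts on $I(x)$ on the right and on $Q(x)$ on the left.

Both actions are free. Indeed, let $A$ be a commutative $\Bbbk$-algebra, let $(i_0,r_0)$ be a
retraction, and let $i$ be an $A$-point of the component of $i_0$. Then $r_0i\in G(A)$. Hence
$ia=i$, for $a\in G(A)$, implies $a=1$. The argument for $Q(x)$ is symmetric. Consequently,
the quotient maps $I(x)\to I(x)/G$ and $Q(x)\to G\backslash Q(x)$ are $G$-torsors, see
\cite[\S12, Theorem~1]{Mu} or \cite[I.5]{Ja}.

If $fi$ is a split monomorphism, then so is $i$. Thus $\Bbbk I(-)$ is a quotient of the
$\cC$-module $\Bbbk\cC(y,-)$. Dually, $\cO(Q(-))$ is a submodule of $\cO(\cC(-,y))$,
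where functions are extended by zero and $(f\phi)(r)=\phi(rf)$. For a finite dimensional
$G$-module $W$, we obtain the $\cC$-modules
\begin{displaymath}
\Delta_W(x):=\Bbbk I(x)\otimes_{\Bbbk G}W\qquad\text{and}\qquad
\nabla(x):=\cO(Q(x))^G.
\end{displaymath}
The space $\Delta_W(x)\otimes\nabla(x)$ is a module over the algebra of functions on
\begin{displaymath}
P(x):=I(x)/G\times G\backslash Q(x).
\end{displaymath}
It is therefore a direct sum of pieces indexed by the points of $P(x)$. These points are
pairs $([i],[r])$ of $G(\Bbbk)$-orbits of morphisms of $\cC^\circ$. Call such a point
\emph{transversal} if $ri$ is invertible. Define $\Theta_y(W)(x)$ as the sum of the pieces
indexed by transversal points.

This is a submodule of $\Delta_W\otimes\nabla$. To see this, let $b$ belong to the coalgebra of the
component of $f\in\cC^\circ(x,x')$. The comultiplication of $b$ lies in the tensor square of the
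same coalgebra. Hence $b$ maps the piece indexed by $([i],[r])$ into the sum of the pieces
indexed by the points $([fi],[r'])$ with $[r'f]=[r]$. If $ri$ is invertible, then so is $r'fi$.

\begin{proposition}\label{theta2}
The functor $\Theta_y$ is exact. For $W\in\hD(G_y)$, we have $\Theta_y(W)(y)\cong W$ and
$\Supp\Theta_y(W)=(\supp W)^\uparrow$.
\end{proposition}

\begin{proof}
Since $I(y)=Q(y)=G$, we have $\Theta_y(W)(y)\cong W$, naturally in $W$.

Fix $x$, and let $W$ be a finite dimensional module. The group scheme $G_x$ acts on $P(x)$ by
$g([i],[r])=([gi],[rg^{-1}])$, and $\Theta_y(W)(x)$ is a $G_x$-equivariant $\cO(P(x))$-module.
Put $\Lambda:=\cO(I(x)/G)$. Let $E_W:=(\cO(I(x))\otimes W)^G$ be the module of sections of the
vector bundle on $I(x)/G$ associated with $W$. By faithfully flat descent, $E_W$ is projective
over $\Lambda$, it is exact in $W$, and its $\Lambda$-dual is $E_{W^*}$. The $\Bbbk$-dual of
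$\Delta_W(x)$ is $E_{W^*}$, so
\begin{displaymath}
\Delta_W(x)\cong E_W\otimes_\Lambda\Lambda^*\cong E_W\otimes_\Lambda\Delta_\Bbbk(x).
\end{displaymath}
Setting $F:=\Theta_y(\Bbbk)(x)$, we obtain a natural equivariant isomorphism
\begin{equation}\label{bundle}
\Theta_y(W)(x)\cong E_W\otimes_\Lambda F.
\end{equation}
In particular, $\Theta_y$ is exact.

Replacing $r$ by $(ri)^{-1}r$, we can represent each transversal point by a retraction
$\rho=(i,r)$. The stabilizer of this point in $G_x$ is $H_\rho$. Indeed, $H_\rho$ fixes it by
\eqref{equiv}. Conversely, if $g\in G_x(A)$ fixes it, then $gi=ia$ and $rg^{-1}=a'r$ for some
$a,a'\in G(A)$. Then $a'a=rg^{-1}gi=1$, and hence $girg^{-1}=iaa'r=ir$. Moreover,
\eqref{equiv} shows that the fiber of $E_W$ at $[i]$ is the $H_\rho$-module $\pi_\rho^*W$.

The orbits of the transversal points are thus pairwise disjoint closed subschemes of $P(x)$
of the form $G_x/H_\rho$. Let $\mathfrak{a}\subset\cO(P(x))$ be the ideal of their union.
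It is $G_x$-stable and acts nilpotently on $F$. Each $\mathfrak{a}^sF/\mathfrak{a}^{s+1}F$ is an
equivariant sheaf on this union. Denote its fiber at $\rho$ by $F_{\rho,s}$. The space of
sections of an equivariant sheaf on $G_x/H_\rho$ is induced from its fiber, see \cite[I.5.12]{Ja}.
By \eqref{bundle}, the exact functor $W\mapsto\Theta_y(W)(x)$ has a finite filtration by the exact
subfunctors $W\mapsto E_W\otimes_\Lambda\mathfrak{a}^sF$, with subquotients
\begin{displaymath}
W\mapsto\bigoplus_\rho\ind_{H_\rho}^{G_x}\big(\pi_\rho^*W\otimes F_{\rho,s}\big).
\end{displaymath}
Here $\rho$ runs through representatives of the orbits.

This filtration gives exact triangles for every $W\in\hD(G)$. By (G1) and Lemma~\ref{resind},
we get $\Supp\Theta_y(W)\subset(\supp W)^\uparrow$. The opposite inclusion follows from
Lemma~\ref{sat}, whose proof uses only \eqref{equiv} and Lemma~\ref{resind} and so remains valid.
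\end{proof}

\subsection{Proof of Theorem~\ref{bialg}}\label{s4.3}

Define $\cC_j$ and $\cK_j$ as in Subsection~\ref{s3.4}, and let $y=x_j$. Let $L_y$ be the union
of the components of $\cC(y,y)$ indexed by non-units, and put $\fn:=\Bbbk L_y$. Then
$\Bbbk\cC(y,y)=\Bbbk G_y\oplus\fn$. The subspace $\fn$ is an ideal which contains all morphisms
factoring through some $x_a$ with $a<j$. Hence $\infl_j$ is defined by letting $\fn$ act as zero.
As $\fn$ is a subcoalgebra, \eqref{proj} holds.

Let $\ell:=|M(\Bbbk)|$. Choose $m\geq1$ such that, for every $y$, the $m$-th power of the
nilradical of $\cO(L_y^{\ell})$ is zero. We claim that $(\mathrm{F}_m)$ holds.

Let $U$ be a $\cC_j$-module which vanishes at all objects except $y$. Pull the action of
$\cC(y,y)$ on $U(y)$ back along the multiplication map $L_y^\ell\to\cC(y,y)$. The result is a
matrix with entries in $\cO(L_y^\ell)$. By the first claim of Lemma~\ref{filt}, applied to
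$\cC^\circ$, this matrix vanishes at every point of $L_y^\ell$. So its entries lie in the
nilradical. The matrix for a tensor product of $m$ such modules is the Kronecker product of
$m$ such matrices, and is therefore zero. This means that $\fn^\ell$ annihilates the tensor
product. Hence the latter has a finite filtration with subquotients of the form $\infl_jT$.

For $K_1,\dots,K_m\in\cK_{j-1}$, the K\"unneth formula shows that each cohomology module of
$(K_1\otimes\dots\otimes K_m)|_{\cC_j}$ is a direct sum of such tensor products. This proves
$(\mathrm{F}_m)$.

The proof of Lemma~\ref{quot} applies to the present linear categories without change.
The proof of Proposition~\ref{gen} uses only that lemma, \eqref{proj}, $(\mathrm{F}_m)$, (G2)
and (G3). It gives Claim~(d), with the exponent $1+m+\dots+m^{N-1}$. Claims (a), (b) and (c) follow
by the argument of Subsection~\ref{s3.5}, with Proposition~\ref{theta2} in place of
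Proposition~\ref{theta}. \qed

\begin{example}
Let $\Bbbk$ have characteristic $p>0$, and let $G$ be the first Frobenius kernel of the additive
group. Then $\V(G)$ has two points. Let $M$ consist of the translations of $G$ and the constant
maps from $G$ to itself. Let $M'$ be $G$ with a zero adjoined. These two monoid schemes have
isomorphic monoids of rational points and the same maximal subgroups. Both spectra have three
points. The centralizer in $G$ of the non-identity idempotent is trivial for $M$ and equals $G$
for $M'$. Hence the spectrum has two irreducible components for $M$ and is irreducible for $M'$.
\end{example}

\section{Ideals which are not radical}\label{s5}

\subsection{The non-modular case}\label{s5.1}

We return to a finite category $\cC$ as in Section~\ref{s3} and assume that $\Bbbk$ is a field.

\begin{proposition}\label{nonmod}
Suppose that the characteristic of $\Bbbk$ divides none of the orders $|G_x|$. Then every thick
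ideal of $\D(\cC)$ is radical. Thus thick ideals are in bijection with upper sets of the poset of
objects.
\end{proposition}

\begin{proof}
Each $\V(G_x)$ is a point, so saturated sets are upper sets of objects. Let $\cI$ be a thick ideal
and $Z$ the union of the supports of its objects. We have to show that $\cI$ contains all objects
supported in $Z$. It suffices to do this for simple modules.

For a $\cC$-module $X$ and a $G_y$-module $W$, consider the maps
\begin{align*}
(i,r)\otimes(w\otimes v)&\mapsto\big((i,r)\otimes w\big)\otimes X(i)v,\\
\big((i,r)\otimes w\big)\otimes u&\mapsto(i,r)\otimes\big(w\otimes X(r)u\big).
\end{align*}
They respect the tensor product over $\Bbbk G_y$ and, by \eqref{action}, commute with the action of
$\cC$. They exhibit $\Theta_y(W\otimes X(y))$ as a direct summand of $\Theta_y(W)\otimes X$,
naturally in $X$. Hence the same is true for complexes $X$.

Let $y\in Z$, and take $X\in\cI$ such that $X(y)$ has a non-zero cohomology module $U$. As
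$\Bbbk G_y$ is semisimple, each $G_y$-module $W$ is a summand of a shift of
$W\otimes U^*\otimes X(y)$. By the previous paragraph, $\Theta_y(W)\in\cI$.

Now let $L$ be a simple module supported in $Z$, and let $j$ be minimal with $L(x_j)\neq0$.
We prove that $L\in\cI$ by descending induction on $j$. Put $y=x_j$. Recall that restriction to
$\cC_j$ sends a simple module to a simple module or to zero, and that a simple module is determined
by its restriction if the latter is non-zero, see \cite[Chapter~4]{St}. The filtration in the proof
of Lemma~\ref{filt} shows that $L|_{\cC_j}\cong\infl_jL(y)$. By \eqref{action}, this is also the
restriction of $\Theta_y(L(y))$. So $L$ occurs exactly once as a composition factor of
$\Theta_y(L(y))$, and all other composition factors vanish on $\cC_j$. These are supported in $Z$
by Proposition~\ref{theta}, hence they lie in $\cI$ by induction. As $\Theta_y(L(y))\in\cI$, we
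conclude that $L\in\cI$.
\end{proof}

\subsection{A monoid with four elements}\label{s5.2}

In the modular case, the word ``radical'' cannot be removed from Theorem~\ref{main}(b).
Consider the commutative monoid $M=\{1,g,t,z\}$ in which $z$ is a zero element and
\begin{displaymath}
g^2=1,\qquad gt=t,\qquad t^2=z.
\end{displaymath}

\begin{proposition}\label{nonrad}
Let $\Bbbk$ be an infinite field of characteristic $2$. Then $\D(M)$ has exactly four radical thick
ideals, and at least $2^{|\Bbbk|}$ thick ideals.
\end{proposition}

\begin{proof}
The maximal subgroups are $\{1,g\}$ and $\{z\}$, and $z$ is central. By Theorem~\ref{main}, the
spectrum is a chain of three points. This gives the first claim.

We have $\Bbbk M\cong\Bbbk\times A$, where $A=\Bbbk M/\Bbbk z=\Bbbk[u,t]/(u,t)^2$ and $u=1+g$.
There are two simple modules: the tensor unit and $S:=A/(u,t)$. For $\lambda\in\Bbbk$, let
$\varphi_\lambda:\Bbbk[s]/(s^2)\to A$ be the algebra homomorphism sending $s$ to $u+\lambda t$.
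For a subset $\Sigma\subset\Bbbk$ containing $0$, set
\begin{displaymath}
\cI_\Sigma:=\{X\in\mathrm{D}^b(A\text{-}\mathrm{mod}):
\varphi_\lambda^*X\text{ is a perfect complex for all }\lambda\in\Sigma\}.
\end{displaymath}
This is a thick subcategory of $\D(M)$. The complex $X\otimes S$ is obtained from $X$ by keeping
the action of $g$ and letting $t$ act as zero. So $\varphi_\lambda^*(X\otimes S)\cong\varphi_0^*X$
for all $\lambda$. Thus $\cI_\Sigma$ is closed under tensoring with both simple modules. As these
generate $\D(M)$ as a thick subcategory, $\cI_\Sigma$ is a thick ideal.

On the two-dimensional module $A/(u+\mu t)$, the element $u+\lambda t$ acts as $(\lambda-\mu)t$.
The restriction of this module along $\varphi_\lambda$ is free for $\lambda\neq\mu$, and it is not
perfect for $\lambda=\mu$. Hence the module belongs to $\cI_\Sigma$ if and only if
$\mu\notin\Sigma$. Therefore the ideals $\cI_\Sigma$ are pairwise different.
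\end{proof}

\begin{thebibliography}{BBIKP}

\bibitem[Ao]{Ao} K.~Aoki. Tensor triangular geometry of filtered objects and sheaves.
arXiv:2001.00319.

\bibitem[Ba]{Ba} P.~Balmer. The spectrum of prime ideals in tensor triangulated categories.
J. Reine Angew. Math. {\bf 588} (2005), 149--168.

\bibitem[BF]{BF} P.~Balmer, G.~Favi. Generalized tensor idempotents and the telescope conjecture.
Proc. London Math. Soc. {\bf 102} (2011), 1161--1185.

\bibitem[BBIKP]{BBIKP} T.~Barthel, D.~Benson, S.~Iyengar, H.~Krause, J.~Pevtsova.
Lattices over finite group schemes and stratification. arXiv:2307.16271.

\bibitem[BCR]{BCR} D.~Benson, J.~Carlson, J.~Rickard. Thick subcategories of the stable module
category. Fund. Math. {\bf 153} (1997), 59--80.

\bibitem[BIK]{BIK} D.~Benson, S.~Iyengar, H.~Krause. Stratifying modular representations of finite
groups. Ann. of Math. {\bf 174} (2011), 1643--1684.

\bibitem[BIKP]{BIKP} D.~Benson, S.~Iyengar, H.~Krause, J.~Pevtsova. Stratification for module
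categories of finite group schemes. J. Amer. Math. Soc. {\bf 31} (2018), 265--302.

\bibitem[FP]{FP} E.~Friedlander, J.~Pevtsova. $\Pi$-supports for modules for finite group schemes.
Duke Math. J. {\bf 139} (2007), 317--368.

\bibitem[Ja]{Ja} J.~C.~Jantzen. Representations of algebraic groups. Second edition.
Amer. Math. Soc., 2003.

\bibitem[Kr]{Kr} H.~Krause. The stable derived category of a noetherian scheme.
Compos. Math. {\bf 141} (2005), 1128--1162.

\bibitem[LS]{LS} Y.-H.~Liu, S.~Sierra. Recovering quivers from derived quiver representations.
Comm. Algebra {\bf 41} (2013), 3013--3031.

\bibitem[MS]{MS} V.~Mazorchuk, S.~Srivastava. Kronecker coefficients for (dual) symmetric inverse
semigroups. arXiv preprint, 2023.

\bibitem[Mi]{Mi} J.~Miyachi. Localization of triangulated categories and derived categories.
J. Algebra {\bf 141} (1991), 463--483.

\bibitem[Mo]{Mo} S.~Montgomery. Hopf algebras and their actions on rings. Amer. Math. Soc., 1993.

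\bibitem[Mu]{Mu} D.~Mumford. Abelian varieties. Oxford University Press, 1970.

\bibitem[Ne]{Ne} A.~Neeman. The connection between the $K$-theory localization theorem of Thomason,
Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel.
Ann. Sci. \'Ecole Norm. Sup. {\bf 25} (1992), 547--566.

\bibitem[Qu]{Qu} D.~Quillen. The spectrum of an equivariant cohomology ring. I, II.
Ann. of Math. {\bf 94} (1971), 549--602.

\bibitem[Sa]{Sa} E.~Sabatini. The Balmer spectrum and tensor telescope conjecture for noetherian
path algebras. arXiv:2511.20204.

\bibitem[Sc]{Sc} M.~P.~Sch\"utzenberger. A remark on finite transducers.
Information and Control {\bf 4} (1961), 185--196.

\bibitem[St]{St} B.~Steinberg. Representation theory of finite monoids. Springer, 2016.

\bibitem[Wa]{Wa} R.~Wang. The spectrum of the singularity category of a category algebra.
arXiv:1803.09439.

\bibitem[FXu]{FXu} F.~Xu. Spectra of tensor triangulated categories over category algebras.
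Arch. Math. {\bf 103} (2014), 235--253.

\bibitem[PXu]{PXu} P.~Xu. Tensor triangular geometry of band algebras. arXiv:2610.11979.

\end{thebibliography}

\end{document}
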